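\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tcolorbox}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\Co}{\mathsf C}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{The computational curse of dimensionality of the\\ smooth adapted Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After Gaussian smoothing, the adapted Wasserstein distance between two laws on $(\R^d)^T$ can be estimated from $n$ samples at a rate whose exponent does not deteriorate with $d$ or $T$. We show that efficient algorithms cannot realize this gain. For a fixed bandwidth and laws with a bounded moment of order $2dT$, the plug-in estimator of the smoothed transport cost converges at rate $n^{-1/2+p/(4dT)}$. For all sufficiently large $T$ and $1\le A\le dT$, the best rate attainable in time $n^A$ is $n^{-\Theta(A/(dT))}$, provided that satisfiability of circuits of logarithmic depth requires exponential time. Under a form of $\mathrm{FPT}\ne\mathrm W[1]$ the exponent tends to zero as $dT\to\infty$, even with two periods. For scalar paths with values in $\{-1,0,1\}$, approximating the cost per period to a fixed additive error is PSPACE-complete. The key fact is that smoothing does not regularize the dynamic program: its value function can be made to oscillate in a prescribed way, at scales far below the bandwidth.
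\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ be the laws of two $\R^d$-valued processes with $T\ge2$ periods. The adapted Wasserstein distance $\AW_p(\mu,\nu)$ compares them through couplings that respect the flow of information. This makes it the natural metric for optimal stopping and multistage optimization \cite{PP,BBBE}. It is hard to estimate. The empirical measure $\widehat\mu_n$ is not consistent, and its consistent modifications converge at rates such as $n^{-1/(dT)}$ \cite{BBBW}.

A remedy, taken from classical optimal transport \cite{GGNP,NGK}, is to convolve both laws with a Gaussian of fixed variance $\sigma^2$. The statistical theory of the resulting distance $\AW_p^{(\sigma)}$ is by now well developed:
\begin{enumerate}[label=(\arabic*)]
\item \textbf{Slow rate.} If $\mu$ has a moment of order $q>p\vee(dT+2)$, then $\E[\AW_p^{(\sigma)}(\widehat\mu_n,\mu)^p]\lesssim n^{-1/2+p/(2q)}$ \cite{BLPW}. See also \cite{Hou} for $p=1$.
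\item \textbf{Fast rate.} Larsson, Park and Wiesel \cite{LPW} prove $\E[\AW_p^{(\sigma)}(\widehat\mu_n,\mu)]\lesssim n^{-1/2}$ under a subgaussian condition.
\item \textbf{Distributional limit.} Wang \cite{Wang} identifies the limit law of $\sqrt n\,\AW_p^{(\sigma)}(\widehat\mu_n,\mu)$ and justifies the bootstrap.
\end{enumerate}
These results concern a number that still has to be computed, namely the value of a transport problem between Gaussian mixtures in dimension $dT$. Discussing the non-adapted distance, the authors of \cite{LPW} observe that no efficient method is known for such problems, and that simulating the noise may forfeit part of the statistical gain. We determine how much is lost in the adapted case. Under the complexity hypothesis stated below, the answer is as follows.

\begin{tcolorbox}
In the setting of the slow rate, the best rate at which $\AW_p^{(\sigma)}$ can be estimated in time $n^A$ is $n^{-\Theta(A/(dT))}$. Smoothing moves the curse of dimensionality from the sample size to the running time.
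\end{tcolorbox}

\subsection{Adapted distances}

Throughout, $p\ge1$ and $\sigma>0$ are fixed rational numbers.

\begin{df}[Smooth adapted Wasserstein distance]
A coupling $(X,Y)$ of two laws $P,Q$ on $(\R^d)^T$ is bicausal if, for every $t$, the conditional laws of $X$ and $Y$ given $(X_{1:t},Y_{1:t})$ are $P(\cdot\mid X_{1:t})$ and $Q(\cdot\mid Y_{1:t})$. We set
\[
\AW_p(P,Q)^p=\inf_{\text{bicausal}}\E\sum_{t=1}^T|X_t-Y_t|^p,\qquad
\AW_p^{(\sigma)}(\mu,\nu)=\AW_p(\mu^\sigma,\nu^\sigma),
\]
where $\mu^\sigma=\mu*\N(0,\sigma^2I)$. The smoothed cost is $\Co(\mu,\nu)=\AW_p^{(\sigma)}(\mu,\nu)^p$.
\end{df}

Bicausal couplings are obtained by coupling the one-step kernels successively, possibly with extra randomness. In particular, one may proceed one scalar coordinate at a time. Optimizing each step by backward induction gives $\AW_p^p$. This is the dynamic programming principle (DPP); see \cite{BBLZ}.

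\subsection{Prior results on computation}

For explicitly given scenario trees, the DPP computes $\AW_p$ in polynomial time \cite{PP}, and general laws can be treated by discretization \cite{EP}. For succinctly described processes, the recent preprint \cite{CD} proves that a causal transport distance is PSPACE-complete to compute, and it reports related inapproximability results from companion papers. Those results concern growing horizons and unsmoothed laws.

In classical transport, hardness is known in growing dimension for semi-discrete problems \cite{TSK} and barycenters \cite{AB}. Niles-Weed and Rigollet \cite{NWR} give a statistical query lower bound in the spiked transport model. Trade-offs between accuracy and time are studied in \cite{JP}. In the opposite direction, sufficiently smooth densities do allow $\W_2$ to be estimated with dimension-free exponents in both sample size and time \cite{VMRBV}. One might therefore expect Gaussian smoothing to remove both obstacles. We know of no earlier computational lower bound for $\AW_p^{(\sigma)}$.

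\subsection{Main results}

Let $\M$ be the set of laws on $(\R^d)^T$ with $\int|x|^{2dT}\mu(dx)\le1$.

\begin{df}[Attainable exponents]
An estimator is a randomized algorithm that receives $n$ independent samples from each of $\mu$ and $\nu$, and reads their binary digits on demand. It has exponent $\beta$ if, uniformly over $\mu,\nu\in\M$, its output is within $O(n^{-\beta})$ of $\Co(\mu,\nu)$ with probability at least $2/3$. We write $\beta_A(d,T)$ for the supremum of the exponents $\beta\in[0,1/2]$ of estimators that run in time $O(n^A)$.
\end{df}

The estimator and all implied constants may depend on $d,T,p,\sigma$. Let $\gamma_k$ be the infimum of all $\gamma$ such that a randomized algorithm detects $k$-cliques in $N$-vertex graphs in time $O(N^\gamma)$. We consider two hypotheses.
\begin{itemize}
\item[(W)] $\gamma_k\to\infty$ as $k\to\infty$.
\item[(S)] For some $b\in\mathbb N$ and $c_0>0$, no randomized algorithm decides in time $O(2^{c_0v})$ whether a circuit with $v$ inputs, fan-in two and depth at most $b\log_2v$ is satisfiable.
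\end{itemize}

\begin{thm}[Computational curse of dimensionality]\label{thm:main}
Let $T\ge2$, $dT\ge p\vee20$ and $A\ge1$.
\begin{enumerate}[label=(\alph*)]
\item Uniformly over $\mu,\nu\in\M$, we have $\E|\Co(\widehat\mu_n,\widehat\nu_n)-\Co(\mu,\nu)|=O(n^{-1/2+p/(4dT)})$.
\item There is $c=c(p,\sigma)>0$ such that $\beta_A(d,T)\ge c\min\{1,A/(dT)\}$.
\item There is an absolute constant $C$ such that $\beta_A(d,T)\le CA/\gamma_{\lfloor dT/5\rfloor}$. Under \textup{(W)}, therefore, $\beta_A(d,T)\to0$ as $dT\to\infty$.
\item Under \textup{(S)}, there is $C=C(c_0)$ such that $\beta_A(d,T)\le CA/(dT)$ for all $T\ge8b+2$.
\end{enumerate}
\end{thm}

Part (a) is a two-sample form of the slow rate, and part (b) follows from discretization. The new statements are (c) and (d). They apply to all estimators, with $\sigma$, $d$, $T$ and $\M$ fixed as $n\to\infty$. Since $\Co$ is bounded on $\M\times\M$, parts (b)--(d) also hold for $\AW_p^{(\sigma)}$ itself, with $c/p$ in place of $c$.

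\begin{rmk}[The hypotheses]
Hypothesis (W) is the randomized, nonuniform version of $\mathrm{FPT}\ne\mathrm W[1]$ \cite{DF}. Hypothesis (S) is in the spirit of the circuit hypotheses of \cite{AHVW}, and asks only for some positive $c_0$. Bounds such as (d) used to be derived from the Exponential Time Hypothesis. Refutations of that hypothesis were announced in October 2026 (see \cite{MIT,KPSXZ}), and we do not use it. To our knowledge, they leave (W) and (S) open. The reductions below are unconditional.
\end{rmk}

Our second result concerns bounded scalar data and a growing horizon.

\begin{thm}[Growing horizon]\label{thm:pspace}
Let $d=1$, and let the input be two lists of $n$ paths in $\{-1,0,1\}^T$, with empirical measures $\mu$ and $\nu$.
\begin{enumerate}[label=(\alph*)]
\item There is $\ep_0=\ep_0(p,\sigma)>0$ such that, for each fixed $\ep\in(0,\ep_0]$, approximating $T^{-1}\Co(\mu,\nu)$ within $\pm\ep$ is PSPACE-complete.
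\item Approximating $\AW_p^{(\sigma)}(\mu,\nu)$ within any fixed factor is NP-hard.
\end{enumerate}
\end{thm}

\subsection{Consequences and scope}

An algorithm that evaluates the plug-in statistic $\Co(\widehat\mu_n,\widehat\nu_n)$ is itself an estimator. Under (S) and for large $T$, Theorem \ref{thm:main} thus shows that evaluating it to accuracy $n^{-1/4}$ takes time $n^{\Omega(dT)}$. Up to the constant in the exponent, no use of the mixture structure improves on a grid.

Theorem \ref{thm:pspace} needs both smoothing and adaptedness. Without smoothing, the DPP runs in polynomial time. Without adaptedness, empirical measures of $n$ points satisfy
\[
\W_2(\mu,\nu)-4\sigma\sqrt{\log n}\le\W_2(\mu^\sigma,\nu^\sigma)\le\W_2(\mu,\nu).
\]
For the left inequality, write an optimal coupling as $(X+\sigma Z,Y+\sigma Z')$, condition on $(X,Y)$, and use $|\E[Z\mid E]|^2\le2\log(1/\P(E))$ for events $E$. Hence a linear program gives the non-adapted quadratic cost per period up to $o(1)$ whenever $\log n=o(T)$.

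Two questions remain open. The laws behind Theorem \ref{thm:main} have polynomial tails, and we do not know whether its lower bounds persist for subgaussian laws when $d$ and $T$ are fixed. We also prove no lower bound for the non-adapted smooth distance.

\subsection{Notation and preparations}

We write $[N]=\{1,\dots,N\}$, $\TV(P,Q)=\sup_E|P(E)-Q(E)|$, and $\varphi_\sigma$ for the density of $\N(0,\sigma^2I)$. A \emph{cosine sum} is a finite sum of terms $w\cos(\xi\cdot v)$, with \emph{coefficients} $w\in\R$ and \emph{frequencies} $\xi$. A quantity is \emph{negligible} if it is $O(N^{-B})$ for every $B$.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Outline of the proof}

\textbf{Step 1:} We show that the cost is stable in total variation, and deduce (a) and (b).

\textbf{Step 2:} We express cliques and circuits as games in which a player chooses about $dT$ letters from an alphabet of size $N$.

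\textbf{Step 3:} We show how to prescribe the value function of the DPP. If a later coordinate has two well-separated modes, its transport cost is close to a multiple of the absolute difference of the mode probabilities. These probabilities are smooth in the past, but the absolute value has a kink. Mixing over kinks produces oscillations of arbitrarily high frequency, with only polynomial loss in amplitude.

\textbf{Step 4:} We encode each letter in a displacement $|Y_i-X_i|$ between two Gaussian coordinates. The value function is chosen to cancel the direct cost of the displacements and to charge the loss of the game instead. The construction has only $N^{O(1)}$ modes, so it fits in a box of side $N^{O(1/(dT))}$. This is what makes it compatible with a moment of order $2dT$.

Three elementary lemmas are deferred to Appendix \ref{app}.

\subsection{Step 1: Stability and upper bounds}

The stepwise maximal coupling in the next proof comes from \cite{EP,AHP}.

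\begin{lem}[Stability]\label{lem:stab}
Let $q>p$, and let $P,P',Q$ have $q$-th moments at most $R^q$. Then
\[
|\AW_p(P,Q)^p-\AW_p(P',Q)^p|\le T(2R)^p\big(2T\,\TV(P,P')\big)^{1-p/q}.
\]
\end{lem}

\begin{proof}
Let $(X,Y)$ be a bicausal coupling of $P$ and $Q$. At time $t$, draw $X'_t$ given $X_t$ from a maximal coupling of the kernels $P_{X_{1:t-1}}$ and $P'_{X'_{1:t-1}}$, using fresh randomness. Then $(X',Y)$ is a bicausal coupling of $P'$ and $Q$. The probability that $X$ and $X'$ first differ at time $t$ is at most
\[
\int\TV(P_{x_{1:t-1}},P'_{x_{1:t-1}})\,P(dx)\le\TV(P_{1:t},P'_{1:t})+\TV(P_{1:t-1},P'_{1:t-1})\le2\TV(P,P').
\]
The cost of $(X',Y)$ exceeds that of $(X,Y)$ by at most $T\,\E[|X'-Y|^p;X\ne X']$. Apply H\"older's inequality, and then exchange $P$ and $P'$.
\end{proof}

\begin{prop}[Grid algorithm]\label{prop:grid}
Let $\mu,\nu$ be empirical measures of $n$ points in $[-R,R]^{dT}$, with $R\ge1$, and let $0<\ep\le1/2$. Then $\Co(\mu,\nu)$ can be computed within $\pm\ep$ in time $n^{O(1)}(dTR/\ep)^{O(dT)}$. For $d=1$, space $(nTR/\ep)^{O(1)}$ suffices. Here the constants depend only on $p$ and $\sigma$.
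\end{prop}

\begin{proof}
Let $h\asymp(\ep/(dTR))^{C_1}$ be the reciprocal of an integer, and let $R'=\lceil R+\sigma\log(1/h)\rceil$. For $|x|\le R$, the law $\N(x,\sigma^2)$ is within $O(h)$ in total variation of a histogram on $[-R',R']$ with mesh $h$ and rational cell masses. Make this replacement in every coordinate of every mixture component. By Lemma \ref{lem:stab} with $q=2p$, the cost changes by at most $\ep/4$ if $C_1$ is large.

The new process is a grid-valued process plus independent uniform noise in the cells. Removing this noise is a bicausal coupling that moves each coordinate by at most $h$. It changes the cost by at most another $\ep/4$.

Now apply the DPP to the two grid-valued processes. Their kernels are explicit rational numbers. Each of the at most $T(2R'/h)^{2dT}$ nodes is a transportation problem on $(2R'/h)^d$ points. We solve it within $\ep/(2T)$, and these errors add over the $T$ levels. A depth-first evaluation stores one cost matrix per level, which gives the space bound.
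\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a),(b)]
Let $q=2dT$ and $X\sim\mu\in\M$. By the Cauchy--Schwarz inequality,
\[
\E\TV(\widehat\mu_n^\sigma,\mu^\sigma)\le\frac1{2\sqrt n}\Big(\int\frac{dx}{1+|x|^q}\Big)^{1/2}\Big(\E\int(1+|x|^q)\varphi_\sigma(x-X)^2dx\Big)^{1/2}=O(n^{-1/2}).
\]
Apply Lemma \ref{lem:stab} in each argument, with $R^q$ the sum of the $q$-th moments of the four smoothed laws. Since $\E R^q=O(1)$, H\"older's inequality gives (a).

For (b), keep only $n'=\lfloor n^{c'\min\{1,A/(dT)\}}\rfloor$ samples of each law. With probability at least $1-2(n')^{1-q}$, they all lie in $[-n',n']^{dT}$; otherwise output $0$. Apply Proposition \ref{prop:grid} with $\ep=1/n'$. For small $c'=c'(p,\sigma)$ this takes time $O(n^A)$. By (a), the error is $O((n')^{-1/4})$ with probability at least $2/3$.
\end{proof}

\subsection{Step 2: Games}

Fix $k\ge2$ and $\ell\ge0$. Put $m=k+\ell$ and $M=\lfloor\log_2N\rfloor$. In a \emph{$(k,\ell)$-game of size $N$}, a player first chooses letters $a_1,\dots,a_k\in[N]$. Then, for $r=1,\dots,\ell$, the player chooses $a_{k+r}\in[N]$, after which nature announces an independent uniform $j_r\in[M]$. With $j=(j_1,\dots,j_\ell)$, the loss is
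\[
h_j(a)=\sum_{i<i'}h_{j,i,i'}(a_i,a_{i'}),
\]
where the $h_{j,i,i'}$ are given $\{0,1\}$-valued tables. The game is \emph{winnable} if some strategy has loss zero for all $j$. Otherwise every strategy, randomized or not, has expected loss at least $M^{-\ell}$.

The next lemma combines two familiar devices: splitting variables into blocks \cite{Wil}, and evaluating a circuit by successive challenges \cite{Ruz}.

\begin{lem}\label{lem:games}
\begin{enumerate}[label=(\alph*)]
\item For $k'\le k$, detecting a $k'$-clique in an $N$-vertex graph reduces to deciding whether a $(k,0)$-game of size $N$ is winnable.
\item For large $v$, satisfiability of a circuit as in \textup{(S)} reduces to deciding whether a $(k,2b)$-game of size $N=2^{\lceil v/k\rceil}$ is winnable.
\end{enumerate}
Both reductions take time $O(N^3)$.
\end{lem}

\begin{proof}
For (a), charge $1$ for each pair $i<i'\le k'$ such that $a_ia_{i'}$ is not an edge.

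For (b), view letters as strings of $M$ bits, so that $a_1,\dots,a_k$ encode an assignment. Unfold the circuit into a tree, and merge $\lfloor\log_2M\rfloor\ge\frac12\log_2v$ consecutive levels into one. After padding, we obtain a complete $M$-ary tree of depth $\ell=2b$. Its inner nodes are Boolean functions of their children, and its leaves are input variables.

The letter $a_{k+r}$ claims the values of the children of the node $(j_1,\dots,j_{r-1})$. We charge the player if $a_{k+1}$ does not give the root the value $1$. We also charge if, for some $r<\ell$, the value that $a_{k+r+1}$ gives to the node $(j_1,\dots,j_r)$ differs from bit $j_r$ of $a_{k+r}$. Finally, we charge if bit $j_\ell$ of $a_{k+\ell}$ differs from the value of the leaf $j$. Each condition involves at most two letters.

Truthful play wins with a satisfying assignment. Conversely, induction from the leaves shows that all claims of a winning strategy are true.
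\end{proof}

\subsection{Step 3: Prescribing the value function}

From now on $N$ is large and $L=\log N$. Implied constants may depend on $d,T,p,\sigma,\ell$, but the exponents of $N$ are absolute.

Let $\tau$ be the law $\N(0,1)$ conditioned on $[-L^{3/4},L^{3/4}]$. Its total variation distance from $\N(0,1)$ is negligible. For $f,f'\in[0,1]$, set
\[
\tau_f=(1-f)\,\tau+f\,(\tau*\delta_L),\qquad\Psi(f,f')=\W_p(\tau_f,\tau_{f'})^p.
\]
A mass $|f-f'|$ must pass between the two modes, and it can do so by translation. Hence
\begin{equation}\label{eq:psi}
(L-2L^{3/4})^p|f-f'|\le\Psi(f,f')\le L^p|f-f'|.
\end{equation}
All $\tau_f$ are supported in one interval of length $2L$, so $\Psi$ is $(2L)^p$-Lipschitz in each argument. Let $\chi(\phi)=\frac12+\frac16\cos\phi$, and define
\[
K(\theta)=\frac1{2\pi}\int_0^{2\pi}\Psi\big(\chi(\phi),\chi(\phi+\theta)\big)\,d\phi,\qquad
\widehat K(r)=\frac1{2\pi}\int_0^{2\pi}K(\theta)\cos(r\theta)\,d\theta.
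\]
The function $K$ is even. We write $K_0=\widehat K(0)$, and note that $K_0\le L^p/3$.

\begin{lem}\label{lem:kernel}
We have $|\widehat K(1)|\gtrsim L^p$. Moreover, $|\widehat K(r_*)|\ge2N^{-17}$ for some integer $r_*\in(N^3,N^{12}]$.
\end{lem}

\begin{proof}
By \eqref{eq:psi}, $K(\theta)=(1+o(1))\frac2{3\pi}L^p|\sin(\theta/2)|$ uniformly in $\theta$. The first Fourier coefficient of $|\sin(\theta/2)|$ is nonzero, which proves the first claim.

Put $k_r=L^{-p}\widehat K(r)$. Since $L^{-p}K$ is $O(1)$-Lipschitz, $\sum_rr^2k_r^2=O(1)$. At $\theta=N^{-5}$ we have
\[
N^{-5}\lesssim L^{-p}\big(K(\theta)-K(0)\big)\le2\sum_{r\ge1}|k_r|(1-\cos r\theta).
\]
By the Cauchy--Schwarz inequality, the terms with $r\le N^3$ contribute $O(\theta^2N^{9/2})=O(N^{-11/2})$, and those with $r>N^{12}$ contribute $O(N^{-6})$. So one of the remaining terms has $|k_r|\gtrsim N^{-17}$. The claim follows because $L\to\infty$.
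\end{proof}

One large coefficient is enough, because rescaling the argument of $K$ moves it to any lower frequency.

\begin{lem}[Synthesis]\label{lem:syn}
Let $g$ be a fixed cosine sum on $\R^m$ with frequencies of norm at most $1$. Let $H$ be a cosine sum with $O(N^2)$ terms, frequencies of norm at most $N^3$, and coefficients $O(1)$. Then there are a list of $O(N^{70})$ \emph{tests} $z=(\omega,\phi,\alpha)\in\R^m\times\R\times\R$ with $|\omega|\le1$, and a probability vector $w$ on this list, such that
\begin{equation}\label{eq:syn}
\sum_zw(z)\,\Psi\big(\chi(\omega\cdot x+\phi),\chi(\omega\cdot y+\phi-\alpha)\big)=K_0-g(y-x)+N^{-20}H(y-x)+O(L^pN^{-22})
\end{equation}
uniformly in $x,y\in\R^m$. The list depends on $H$ only through its frequencies.
\end{lem}

\begin{proof}
Write $-g(v)+N^{-20}H(v)=\sum_ic_i\cos(\xi_i\cdot v)$, keeping the terms of $g$ and $H$ separate. Take $r_i=1$ for the terms of $g$. For the terms of $H$, take $r_i=r_*$, where $r_*\in(N^3,N^{12}]$ is any integer with $|\widehat K(r_*)|\ge N^{-17}$. Divide a mass $1/2$ equally within each of the two groups, and let $s_i$ be the share of term $i$. Put
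\[
\omega_i=\xi_i/r_i,\qquad b_i=\frac{c_i}{s_i\widehat K(r_i)}.
\]
Then $|\omega_i|\le1$. By Lemma \ref{lem:kernel}, $b_i=O(L^{-p})$ in the first group and $b_i=O(N^{-20+2+17})$ in the second. Thus $|b_i|\le1$.

Let $G=N^{34}$. For each $i$ and all $\phi,\alpha\in\frac{2\pi}G\{0,\dots,G-1\}$, give the test $(\omega_i,\phi,\alpha)$ the weight $s_iG^{-2}(1+b_i\cos r_i\alpha)$. These weights sum to one. With $v=y-x$, the left side of \eqref{eq:syn} is a Riemann sum in $(\phi,\alpha)$ for
\[
\sum_i\frac{s_i}{2\pi}\int_0^{2\pi}K(\omega_i\cdot v-\alpha)(1+b_i\cos r_i\alpha)\,d\alpha=K_0+\sum_is_ib_i\widehat K(r_i)\cos(\xi_i\cdot v).
\]
The integrands are $O(L^pN^{12})$-Lipschitz, so the error is $O(L^pN^{12}/G)$.
\end{proof}

\subsection{Step 4: Embedding a game and completion of the proof}

\begin{prop}[Embedding]\label{prop:embed}
There is an absolute constant $B$ with the following property. Let $T\ge4\ell+2$, $dT\ge p\vee20$ and $k=d(\lfloor T/2\rfloor-\ell)-1$. From a $(k,\ell)$-game of large size $N$, one can compute in time $O(N^B)$ a number $\Gamma$ and samplers for two laws $\mu,\nu\in\M$ with dyadic atoms. Each sample takes time $O(N^B)$, and
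\[
\Co(\mu,\nu)\le\Gamma-N^{-B}\ \text{ if the game is winnable},\qquad\Co(\mu,\nu)\ge\Gamma+N^{-B}\ \text{ otherwise}.
\]
\end{prop}

\begin{proof}
We take $\sigma=1$. The general case follows by scaling, since the moments below tend to zero. Let $T_0=\lfloor T/2\rfloor-\ell$. Then $T_0\ge T/4$, and hence $k\ge dT/5$.

\textbf{Layout.} The scalar coordinates have the following roles.
\begin{itemize}
\item Periods $1,\dots,T_0$ contain a \emph{flag}, followed by $k$ \emph{moves}.
\item For $r\le\ell$, period $T_0+2r-1$ contains move $k+r$, and period $T_0+2r$ contains the $r$-th \emph{announcement}.
\item The remaining periods, at least $T_0$ in number, form the \emph{final segment}. It contains $k$ \emph{address} coordinates and, in last position, the \emph{signal}.
\end{itemize}
All other coordinates are zero before smoothing. For a displacement $v\in\R^m$ of the moves, let $c(v)=\sum_t|v_{(t)}|^p$, where $v_{(t)}$ collects the entries that lie in period $t$.

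\textbf{The target function.} Let $g$ be the cosine sum that Lemma \ref{lem:cancel} associates with $c$. Let $e_a$ and $s_a$ be as in Lemma \ref{lem:fejer}, and put
\[
H_j(v)=\sum_{i<i'}\sum_{a,a'}h_{j,i,i'}(a,a')\,e_a(v_i)\,e_{a'}(v_{i'}).
\]
This is the expected loss when the letters are drawn independently, letter $i$ being $a$ with probability $e_a(v_i)$. In particular, $0\le H_j\le m^2$, and $H_j(v)=h_j(a)$ if $|v_i|=s_{a_i}$ for all $i$.

Each $H_j$ is a cosine sum with coefficients $O(1)$, and all of them use one set of $O(N^2)$ frequencies of norm at most $N^3$. Lemma \ref{lem:syn} therefore gives one list of tests and a probability vector $w_j$ for each $j$. Assign to the tests distinct addresses in $(3L\mathbb Z)^k$ of norm $O(LN^{70/k})$.

\textbf{The laws.} Let $\lambda=N^{-701}$ and $\rho=L^2/(L^2+1)$. Under $\mu$, the path is zero with probability $1-\lambda$. Otherwise it is \emph{flagged}, and is generated as follows. The flag equals $3L$. The moves form a vector $u\sim\N(0,L^2I_m)$. The announcements are $3Lj_r$, where $j$ is uniform on $[M]^\ell$ and independent of $u$. A test $z=(\omega,\phi,\alpha)$ is drawn from $w_j$, and its address is recorded. The signal is $L$ with probability
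\[
\tfrac12+\tfrac16e^{|\omega|^2/(2\rho)}\cos(\omega\cdot u/\rho+\phi),
\]
and is $0$ otherwise. This number lies in $[0,1]$ because $|\omega|^2/(2\rho)\le1$. The law $\nu$ is defined in the same way, with $\phi-\alpha$ in place of $\phi$. Since $2dT\le10k$, the moments of order $2dT$ are at most $\lambda N^{700}L^{O(1)}=o(1)$.

Let $P$ and $Q$ be obtained from $\mu$ and $\nu$ by adding noise $\N(0,1)$ to the moves and noise $\tau$ to all other coordinates. By Lemma \ref{lem:stab}, $\Co(\mu,\nu)-\AW_p(P,Q)^p$ is negligible.

Under $P$ and $Q$, the flag, the announcements and the test can be read off exactly. Two paths that disagree in one of them are at distance at least $2L$ in some coordinate. On flagged paths, the observed moves $x$ are independent $\N(0,L^2+1)$ variables, and $u$ has conditional law $\N(\rho x,\rho I_m)$. Consequently, given the whole observed past, the signal has law
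\[
\tau_{\chi(\omega\cdot x+\phi)}\ \text{ under }P,\qquad\tau_{\chi(\omega\cdot y+\phi-\alpha)}\ \text{ under }Q,
\]
where $y$ denotes the observed moves under $Q$.

\textbf{The final segment.} Consider two flagged histories with the same announcements $j$ and with moves $x$ and $y$. We claim that the least cost of the final segment equals the left side of \eqref{eq:syn}, with $w=w_j$.

This cost is attained bicausally by making the two paths equal up to the signal, and then coupling the signals optimally. Conversely, take any coupling of the two final segments. Both tests have law $w_j$, so the mass on which they disagree can be rematched to make them agree. On this mass the original cost is at least $(2L)^p$, while the new cost of the signals is at most $(2L)^p$. Once the tests agree, the cost of the signals is at least the left side of \eqref{eq:syn}. This proves the claim.

\textbf{Winnable games.} Couple the flags identically, and couple unflagged paths identically throughout. On flagged paths, couple all coordinates before the final segment identically, except for the moves. When a winning strategy prescribes the letter $a_i$, couple move $i$ by Lemma \ref{lem:swap} with step $s_{a_i}$. This letter depends only on earlier announcements, so the coupling is bicausal. Treat the final segment optimally.

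Outside an event of negligible probability, $v=y-x$ satisfies $|v_i|=s_{a_i}$ for all $i$. Then $H_j(v)=0$ and $c(v)-g(v)=O(N^{-22})$. The exceptional event contributes negligibly by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{eq:yes}
\AW_p(P,Q)^p\le\lambda\big(K_0+O(L^pN^{-22})\big).
\end{equation}

\textbf{Games that are not winnable.} Let $(X,Y)$ be any bicausal coupling, and condition on $X$ being flagged. Let $j$ be the announcements of $X$, and let $v$ be the displacement of the moves. Given both paths before the final segment, the expected total cost is at least
\[
K_0+N^{-20}H_j(v)-O(L^pN^{-22}).
\]
If the flags or the announcements disagree, this holds because a cost $(2L)^p\ge K_0+1$ has already been paid. Otherwise it follows from the claim above, \eqref{eq:syn} and $c\ge g$.

By bicausality, $j_r$ is uniform given both paths before period $T_0+2r$, and these paths determine $v_1,\dots,v_{k+r}$. Drawing letter $i$ with probabilities $e_a(v_i)$ is therefore an admissible randomized strategy. Thus $\E[H_j(v)\mid X\text{ flagged}]\ge M^{-\ell}$, and
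\begin{equation}\label{eq:no}
\AW_p(P,Q)^p\ge\lambda\big(K_0+N^{-20}M^{-\ell}-O(L^pN^{-22})\big).
\end{equation}

\textbf{Finite precision.} The function $\Psi$ is a one-dimensional transport cost, and $K$ and $\widehat K$ are integrals of Lipschitz functions over an interval. They can be computed to accuracy $N^{-B'}$ in time $N^{O(B')}$. So we can find $r_*$ by exhaustive search, using the factor $2$ in Lemma \ref{lem:kernel}, and compute all weights to any fixed polynomial accuracy.

Truncate the moves at $\pm L^2$, and round all coordinates and probabilities. This gives samplers for laws in $\M$ that can be coupled with $\mu$ and $\nu$ within distance $N^{-1500}$, except with probability $N^{-1500}$. The smoothed laws change by $O(N^{-1500})$ in total variation. By Lemma \ref{lem:stab}, the cost changes by $O(N^{-750})$. Let $\Gamma$ approximate $\lambda(K_0+2N^{-21})$ within $N^{-750}$. Then \eqref{eq:yes} and \eqref{eq:no} give the assertion, with a margin of at least $N^{-722}$ on both sides.
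\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c),(d)]
Suppose an estimator has exponent $\beta\in(0,1/2]$ and runs in time $O(n^A)$. Given a game, draw $n=\lceil N^{(B+1)/\beta}\rceil$ samples from each law in Proposition \ref{prop:embed}, run the estimator, and compare its output with $\Gamma$. For large $N$, this decides the game with probability at least $2/3$. It takes time $O(nN^B+n^A)=O(N^{CA/\beta})$, where $C$ is absolute.

With $\ell=0$, Lemma \ref{lem:games}(a) gives $\gamma_{\lfloor dT/5\rfloor}\le CA/\beta$. This proves (c). With $\ell=2b$, Lemma \ref{lem:games}(b) decides satisfiability in time $O(2^{CAv/(\beta k)})$. Under (S), this forces $\beta\le CA/(c_0k)\le5CA/(c_0dT)$, which proves (d).
\end{proof}

\section{Proof of Theorem \ref{thm:pspace}}

Membership in PSPACE follows from Proposition \ref{prop:grid}. For hardness, we let a coupling choose the signs in $Y_i=\pm X_i$, and test these signs afterwards.

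\subsection{Step 1: Parity systems with random weights}

A \emph{parity system} consists of variables $a_1,\dots,a_V\in\{\pm1\}$ and equations $a_{S_j}=b_j$, $j\in[m]$. Here $a_S=\prod_{i\in S}a_i$, $1\le|S_j|\le4$ and $b_j\in\{\pm1\}$, and equations may be repeated. For independent standard normal variables $Z_i$, put
\[
\xi_i=e^{-1/(2\sigma^2)}|\sinh(Z_i/\sigma)|,\qquad\xi_S=\prod_{i\in S}\xi_i,\qquad\bar\xi=\E\xi_1\in(0,1).
\]
The value of the system is
\[
\val=\inf_a\frac1m\sum_{j=1}^m\E\big[\xi_{S_j}\one\{a_{S_j}\ne b_j\}\big],
\]
where each $a_i$ is a function of $\xi_1,\dots,\xi_i$. Independent randomization does not lower this infimum.

\begin{prop}\label{prop:parity}
Given a parity system and $\ell\in\mathbb N$, one can construct in time $(Vm\ell)^{O(1)}$ two lists of $16m$ paths in $\{-1,0,1\}^T$ whose empirical measures satisfy
\[
\Big|T^{-1}\Co(\mu,\nu)-\frac{2^p}3\val\Big|\le C(p,\sigma)\big(\ell^{-1/2}+V/\ell\big).
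\]
\end{prop}

\begin{proof}
Let $h$ be the least power of two with $h\ge m$, and set $D=h\ell$ and $T=V+3D$. A path from $\mu$ is generated by choosing $j\in[m]$ uniformly, and has three parts.
\begin{itemize}
\item The first $V$ entries $u_i$ are independent fair signs for $i\in S_j$, and zero otherwise.
\item The next $2D$ entries are row $j$ of the Hadamard matrix of order $2h$, with each entry repeated $\ell$ times.
\item The last $D$ entries all equal $s=u_{S_j}$.
\end{itemize}
The law $\nu$ is the same, except that $s=b_ju_{S_j}$. We call $(j,s)$ the label. For $x\in\R^V$, put
\[
C_j(x)=\prod_{i\in S_j}e^{-1/(2\sigma^2)}\cosh(x_i/\sigma^2),\qquad
S_j^*(x)=\prod_{i\in S_j}e^{-1/(2\sigma^2)}\sinh(x_i/\sigma^2),
\]
and let $\bar C=\frac1m\sum_jC_j$. After smoothing, the first part has density $\bar C\varphi_\sigma$ under both laws. The conditional laws of the label are
\[
F_x(j,s)=\frac{C_j(x)+sS_j^*(x)}{2m\bar C(x)},\qquad G_y(j,s)=\frac{C_j(y)+sb_jS_j^*(y)}{2m\bar C(y)}.
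\]

\textbf{Lower bound.} Take a bicausal coupling, with first parts $x$ and $y$, and let $a_i=\operatorname{sign}(x_iy_i)$. If $a_{S_j}\ne b_j$, then $S_j^*(x)$ and $b_jS_j^*(y)$ have opposite signs. Therefore
\begin{equation}\label{eq:tv}
\TV(F_x,G_y)\ge\frac1{2m}\sum_j\Big(\frac{|S_j^*(x)|}{\bar C(x)}+\frac{|S_j^*(y)|}{\bar C(y)}\Big)\one\{a_{S_j}\ne b_j\}.
\end{equation}
Consider the expectation of the terms in $x$. The denominator cancels against the density, so $x$ may be taken to be $\sigma Z$, and then $|S_j^*(x)|=\xi_{S_j}$. By causality, $a_i$ is a function of $x_{1:i}$ and independent randomness. The signs of $Z$ are independent of the $\xi_i$, so $a$ is a randomized strategy. These terms thus contribute at least $\val/2$. The same argument applies to $y$, which gives $\E\TV(F_x,G_y)\ge\val$.

Now average the last $3D$ coordinates over consecutive blocks of length $\ell$. By Jensen's inequality, their cost is at least $\ell$ times the cost of the averages. The averages form a vector in $\{\pm1\}^{3h}$ determined by the label, plus Gaussian noise of variance $\sigma^2/\ell$ in each coordinate. Distinct labels give vectors that differ in at least $h$ places. Conditioning on $(x,y)$ and applying Minkowski's inequality, we obtain
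\[
\AW_p^{(\sigma)}(\mu,\nu)\ge D^{1/p}\big(2\val^{1/p}-C\ell^{-1/2}\big).
\]

\textbf{Upper bound.} Given a strategy, set $y_i=a_ix_i$, where $a_i$ is evaluated at the weights determined by $|x_1|,\dots,|x_i|$. This triangular map is its own inverse and preserves $\bar C\varphi_\sigma$, so it is bicausal. It costs $O(V)$. Equality holds in \eqref{eq:tv}, so $\E\TV(F_x,G_y)$ is the value of the strategy.

The laws $F_x$ and $G_y$ have the same $j$-marginal. Hence the second parts can be coupled identically. Let $\alpha$ and $\alpha'$ be the conditional probabilities of $s=1$ for the two processes after the second part. Then
\[
\E\big[|\alpha-\alpha'|\,\big|\,x,y\big]\le\sum_j|F_x(j,1)-G_y(j,1)|=\TV(F_x,G_y).
\]

In the third part, couple the one-step kernels by their quantiles. Suppose $\alpha\le\alpha'$; the other case is symmetric. Each kernel is a mixture of $\N(-1,\sigma^2)$ and $\N(1,\sigma^2)$, and an observation $X_t$ adds $2X_t/\sigma^2$ to the log-odds of the second component. By induction, $0\le Y_t-X_t\le2$ throughout this part. Given the first two parts, $Y_t-X_t$ has mean $2(\alpha'-\alpha)$, so its $p$-th moment is at most $2^p|\alpha-\alpha'|$. Altogether, $\Co(\mu,\nu)\le2^pD\val+O(V)$.

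Dividing both bounds by $T$ completes the proof.
\end{proof}

\subsection{Step 2: Completion of the proof}

By Proposition \ref{prop:parity} with $\ell$ a large multiple of $V$, it suffices to prove hardness for $\val$. We use two published results.

\begin{prop}\label{prop:pcp}
\begin{enumerate}[label=(\alph*)]
\item \textup{(Condon, Feigenbaum, Lund and Shor \cite{CFLS})} Consider a 3-CNF formula whose variables are set in a given order, each either by a player or by a fair coin. There is $c_1>0$ such that approximating the largest expected fraction of satisfied clauses within $\pm c_1$ is PSPACE-hard.
\item \textup{(H\aa stad \cite{Has})} For every $\eta\in(0,1/6)$, it is NP-hard to distinguish the following two cases for systems of parity equations with three variables each: some assignment violates at most a fraction $\eta$, or every assignment violates at least a fraction $1/2-\eta$.
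\end{enumerate}
\end{prop}

Part (a) is usually stated for a constant ratio. The two forms are equivalent, since the fraction is at least $1/2$.

\begin{proof}[Proof of Theorem \ref{thm:pspace}(b)]
In the first case of Proposition \ref{prop:pcp}(b), $\val\le\eta$. In the second, $\val\ge\delta(1/3-\P(\xi_1\xi_2\xi_3<\delta))$ for every $\delta>0$. For small $\delta$, this is a positive constant independent of $\eta$. Choosing $\eta$ small and $\ell/V$ large makes the ratio of the two distances as large as we wish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pspace}(a)]
Write the variables of the formula as signs $z_v$, and expand the indicator that a clause is violated into monomials. If there are $m_1$ clauses, the violated fraction equals a known constant plus
\[
\frac1{4m_1}\sum_e\one\{z_{S_e}\ne b_e\},
\]
where $e$ ranges over $m_0\le7m_1$ parity equations with $1\le|S_e|\le3$. Let $\mathrm{OPT}$ be the least expected number of these equations that the player violates. It is PSPACE-hard to approximate $\mathrm{OPT}$ within $\pm c_1m_0/2$.

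Fix a large integer $W$. We build a parity system on the same ordered variables, with two additions.
\begin{itemize}
\item For each coin variable $v$, occurring in $D_v$ equations, insert new variables $v',v''$ immediately before $v$. Add $WD_v$ copies of each of the equations $a_{v'}=1$, $a_{v''}=1$, $a_{v'}a_v=1$ and $a_{v''}a_v=-1$.
\item For each $e$, append a new variable $e$ at the end. Add the equation $a_e=b_e$ once, and the equation $a_ea_{S_e}=1$ with multiplicity $W$.
\end{itemize}
There are $m\le14Wm_0$ equations in total.

We may assume $a_{v'}=1$. Indeed, changing it from $-1$ to $1$ saves $WD_v\xi_{v'}$ and adds at most $WD_v\xi_{v'}\xi_v$, and $\xi_v$ is independent of the past with mean less than one. Likewise $a_{v''}=1$. Put
\[
r_v=\operatorname{sign}(\xi_{v'}-\xi_{v''}),\qquad\zeta_v=\xi_v|\xi_{v'}-\xi_{v''}|.
\]
The equations attached to $v$ then cost $WD_v\big(\xi_v\min\{\xi_{v'},\xi_{v''}\}+\zeta_v\one\{a_v\ne r_v\}\big)$. After optimizing $a_e$, the equations attached to $e$ cost $\xi_e\min\{1,W\xi_{S_e}\}\one\{a_{S_e}\ne b_e\}$. With $\kappa=\bar\xi\,\E\min\{\xi_1,\xi_2\}$, this gives
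\[
m\val-W\kappa\sum_vD_v=\inf_a\E\Big[\sum_vD_vW\zeta_v\one\{a_v\ne r_v\}+\bar\xi\sum_e\min\{1,W\xi_{S_e}\}\one\{a_{S_e}\ne b_e\}\Big].
\]

The $r_v$ are fair coins, each independent of everything before $v'$. Setting $a_v=r_v$ and playing optimally shows that the right side is at most $\bar\xi\,\mathrm{OPT}$.

Conversely, given $a$, let $z$ be obtained by replacing $a_v$ with $r_v$ for every coin variable. Then $z$ is a randomized play of the original game. Hence
\[
\mathrm{OPT}\le\sum_e\P(a_{S_e}\ne b_e)+\sum_vD_v\P(a_v\ne r_v).
\]
The probabilities $\P(W\zeta_v<1)$ and $\P(W\xi_{S_e}<1)$ tend to zero as $W\to\infty$, and $\sum_vD_v\le3m_0$. So the right side of the preceding identity is at least $\bar\xi\,\mathrm{OPT}-\delta_Wm_0$, where $\delta_W\to0$ depends only on $W$ and $\sigma$.

An approximation of $\val$ within $\pm\ep$ therefore gives $\mathrm{OPT}$ within $\pm(14W\ep+\delta_W)m_0/\bar\xi$. Choose first $W$ and then $\ep$ so that this is less than $c_1m_0/4$. The constants $\kappa$ and $\bar\xi$ are needed only to a fixed accuracy.
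\end{proof}

\appendix
\section{Technical lemmas}\label{app}

\begin{lem}[Cancelling the direct cost]\label{lem:cancel}
Let $c(v)=\sum_t|v_{(t)}|^p$, where the $v_{(t)}$ are the blocks of a partition of the coordinates of $\R^m$. There is a cosine sum $g$, with computable coefficients and frequencies of norm at most $1$, such that $g\le c$ on $\R^m$ and
\[
c(v)-g(v)=O(N^{-22})\qquad\text{whenever }1\le|v_i|\le1+1/N\text{ for all }i.
\]
\end{lem}

\begin{proof}
For $y\in[-1,1]^m$, let $\tilde c(y)=c(22\arccos y_1,\dots,22\arccos y_m)$. This function is continuous, and it is smooth near the point $y^*$ whose entries all equal $\cos(1/22)$. Let $\Pi$ be its Taylor polynomial of degree $21$ at $y^*$. For some integer $A_0$, we have $|\tilde c(y)-\Pi(y)|\le A_0\sum_i(y_i-y_i^*)^{22}$ on the whole cube. Set
\[
g(v)=\Pi(y)-A_0\sum_i(y_i-y_i^*)^{22},\qquad y_i=\cos(v_i/22).
\]
A polynomial of degree at most $22$ in these cosines is a cosine sum with frequencies of norm at most $1$. We have $22\arccos y_i\le|v_i|$, with equality for $|v_i|\le22\pi$. Since $c$ is nondecreasing in each $|v_i|$, it follows that $g(v)\le\tilde c(y)\le c(v)$. In the stated range, $c(v)=\tilde c(y)$ and $|y-y^*|=O(1/N)$.
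\end{proof}

\begin{lem}[Encoding letters]\label{lem:fejer}
There are numbers $s_1,\dots,s_N\in[1,1+1/N]$ and nonnegative cosine sums $e_1,\dots,e_N$ on $\R$ such that $\sum_ae_a=1$ and $e_a(\pm s_{a'})=\one\{a=a'\}$. All frequencies are of the form $2\pi Nr$ with integers $0\le r<2N$.
\end{lem}

\begin{proof}
The normalized Fej\'er kernel $\Phi(\theta)=\big(\sin(N\theta)/(2N\sin(\theta/2))\big)^2$ is a trigonometric polynomial of degree $2N-1$ with mean $1/(2N)$. It equals $1$ at zero and vanishes at the other multiples of $\pi/N$ modulo $2\pi$. Let $\theta_a=(2a-1)\pi/(2N)$. The $2N$ points $\pm\theta_a$ are equally spaced on the circle, so the corresponding translates of $\Phi$ sum to one. Take
\[
e_a(v)=\Phi(2\pi Nv-\theta_a)+\Phi(2\pi Nv+\theta_a),\qquad s_a=1+\frac{\theta_a}{2\pi N}.\qedhere
\]
\end{proof}

\begin{lem}[Coupling at a prescribed distance]\label{lem:swap}
For $s\in[1,2]$, there is a coupling $(X,Y)$ of $\N(0,L^2+1)$ with itself such that $\P(|Y-X|\ne s)$ is negligible, uniformly in $s$.
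\end{lem}

\begin{proof}
Let $f$ be the density of $\N(0,L^2+1)$, and define
\[
J(x)=\begin{cases}\sum_{r\ge0}(-1)^rf(x-rs),&x\le-s/2,\\ \sum_{r\ge0}(-1)^rf(x+(r+1)s),&x>-s/2.\end{cases}
\]
Both series alternate with decreasing terms, so $J\ge0$. The measure $\int(\delta_{(x,x+s)}+\delta_{(x+s,x)})J(x)\,dx$ is carried by $\{|y-x|=s\}$. Both of its marginals have density
\[
J(x)+J(x-s)=f(x)-\one\{-s/2<x\le s/2\}\sum_{r\in\mathbb Z}(-1)^rf(x+rs).
\]
By Poisson summation, the last sum is $O(e^{-\pi^2L^2/8})$, which is negligible. Normalize the measure, and correct each marginal by a maximal coupling.
\end{proof}

\end{document}
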